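# The Picard group of the universal moduli stack of principal bundles via Hecke modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in every genus and characteristic, of the Fringuelli–Viviani description of the Picard group of the universal moduli stack of $G$-bundles over smooth pointed curves. Line bundles are recovered from their restrictions to torus bundles by relations attached to the simple roots. The argument also corrects the description in genus one for certain groups, such as $\mathrm{PGL}_2$.

## 1. Introduction

Sections of line bundles on the moduli stack of $G$-bundles over a curve are the generalized theta functions of conformal field theory. For a fixed curve, these line bundles were classified for $\mathrm{SL}_r$ in [DN], for semisimple groups in works including [LS, BLS, Fa], and for all reductive groups by Biswas and Hoffmann [BH]. Fringuelli and Viviani [FV1] then let the curve vary. Our purpose is to give a more elementary proof of their four main theorems, of which the central one is Theorem C.

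Let $k$ be an algebraically closed field. Put $S=\mathcal M_{g,n}$ with $g,n\ge0$, and let $\pi:C\to S$ be the universal curve, with sections $\sigma_1,\dots,\sigma_n$. For a smooth connected linear algebraic group $G$, write $\mathrm{Bun}_G^\delta$, $\delta\in\pi_1(G)$, for the connected components of the stack of $G$-bundles on $C/S$. The first theorem reduces the problem to the reductive quotient $G^{\rm red}$.

**Theorem A.** *The pull-back $\mathrm{Pic}(\mathrm{Bun}^\delta_{G^{\rm red}})\to\mathrm{Pic}(\mathrm{Bun}^\delta_G)$ is an isomorphism. The same holds for any family of curves over a smooth base stack.*

For a stack $Y$ over $S$, let $\mathrm{RPic}(Y)$ be the cokernel of $\mathrm{Pic}(S)\to\mathrm{Pic}(Y)$. Let $T$ be a torus with cocharacter lattice $\Lambda$ and character lattice $\Lambda^*$. A character $\chi$ turns the universal $T$-bundle $F$ into a line bundle $\chi(F)$. The *tautological* classes $\mathscr L(\chi,\zeta)$ and $\langle(\chi,\zeta),(\chi',\zeta')\rangle$ are the determinants of cohomology and the Deligne pairings of the line bundles $\chi(F)(\sum\zeta_j\sigma_j)$, where $\zeta\in\mathbb Z^n$.

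**Theorem B.** *Let $g\ge1$ and $d\in\Lambda$. The group $\mathrm{RPic}(\mathrm{Bun}_T^d)$ is free of finite rank and is generated by tautological classes. There is an exact sequence, functorial in $T$,*
$$0\to \mathrm{Sym}^2\Lambda^*\oplus(\Lambda^*\otimes\mathbb Z^n)\xrightarrow{\tau_T+\sigma_T}\mathrm{RPic}(\mathrm{Bun}_T^d)\xrightarrow{\rho_T}\begin{cases}\Lambda^*&(g\ge2)\\ \Lambda^*/2\Lambda^*&(g=1)\end{cases}\to0,$$
*where $\tau_T(\chi\chi')=\langle(\chi,0),(\chi',0)\rangle$, $\sigma_T(\chi\otimes\zeta)=\langle(\chi,0),(0,\zeta)\rangle$ and $\rho_T\mathscr L(\chi,\zeta)=\chi$.*

For $T=\mathbb G_m$, $g\ge 2$ and $n=0$ in characteristic zero, this goes back to [MV].

Now let $G$ be reductive, with maximal torus $T$, Weyl group $W$, coroot lattice $Q\subset\Lambda$, derived group $\mathscr DG$ and abelianization $G^{\rm ab}$. We view $\delta\in\Lambda/Q$ as a subset of $\Lambda$. Let $\mathrm{Bil}_G$ be the group of $W$-invariant integral symmetric bilinear forms on $\Lambda$ that are even on $Q$.

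**Theorem C.** *Let $g\ge1$.*

1. *There is a unique homomorphism $\tau_G:(\mathrm{Sym}^2\Lambda^*)^W\to\mathrm{RPic}(\mathrm{Bun}_G^\delta)$ that restricts to $\tau_T$ on $\mathrm{Bun}_T^d$ for every $d\in\delta$. It is injective.*
2. *The following commutative square consists of injections, and it is a push-out if $g\ge2$:*
$$\begin{array}{ccc}\mathrm{Sym}^2\Lambda^*(G^{\rm ab})&\longrightarrow&(\mathrm{Sym}^2\Lambda^*)^W\\ \downarrow{\scriptstyle\tau_{G^{\rm ab}}}&&\downarrow{\scriptstyle\tau_G}\\ \mathrm{RPic}(\mathrm{Bun}_{G^{\rm ab}}^{\delta^{\rm ab}})&\longrightarrow&\mathrm{RPic}(\mathrm{Bun}_G^\delta).\end{array}$$
3. *If $g=1$, there is an exact sequence*
$$0\to\Lambda^*(G^{\rm ab})\otimes\mathbb Z^n\to\mathrm{RPic}(\mathrm{Bun}_G^\delta)\to\mathrm{Bil}_G\to0.$$
*The push-out is the subgroup of classes whose form is even on $\Lambda(T\cap\mathscr DG)$. In particular, the square is a push-out if $\pi_1(\mathscr DG)$ has odd order.*

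*The map $\tau_G$ and the square are contravariant for homomorphisms of reductive groups that respect the maximal tori.*

Before [FV1], cases were known for simply connected almost simple groups [Fa] and for $\mathrm{GL}_r$ [Fr]. In [FV1, Theorem C], and again in [FV2, FV3], the square is asserted to be a push-out for every $G$ in genus one as well. **That assertion is false for $\mathrm{PGL}_2$**, as Example 5.4 verifies directly. Theorem C gives the original statement whenever it is true, and computes the group in the remaining cases.

In genus zero, let $w_G^d(M)\in\Lambda^*$ be the character by which $T$ acts on the fibres of $M|_{\mathrm{Bun}_T^d}$. Let $d^{\rm ss}$ be the projection of $d$ to $Q_{\mathbb Q}$. Denote by $\Omega_d^*$ the group of $\chi\in\Lambda^*$ such that $\chi|_Q=b(d^{\rm ss},-)$ for some $W$-invariant even symmetric form $b$ on $Q$.

**Theorem D.** *Let $g=0$. The functorial homomorphism $w_G^d:\mathrm{RPic}(\mathrm{Bun}_G^\delta)\to\Lambda^*$ is injective for some $d\in\delta$. For every $d\in\delta$, its image is $\Omega_d^*$ if $n\ge1$, and $\{\chi\in\Omega_d^*:(\chi,d)\in2\mathbb Z\}$ if $n=0$.*

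We deduce Theorems C and D from one statement that holds in every genus. Let $C^{(\mu)}$ parametrize effective divisors $D$ of degree $\mu$ on $C/S$. For $\lambda\in\Lambda$, define the $T$-bundle $F(\lambda D)$ by $\chi(F(\lambda D))=\chi(F)((\chi,\lambda)D)$.

**Theorem E.** *Restriction identifies $\mathrm{RPic}(\mathrm{Bun}_G^\delta)$ with the group $\mathcal H$ of families $(L_d)\in\prod_{d\in\delta}\mathrm{RPic}(\mathrm{Bun}_T^d)$ having the following property. For each $d\in\delta$, simple root $\alpha$ and $\mu\ge1$, there is an integer $a$ such that*
$$L_{d+\mu\alpha^\vee}(F(\alpha^\vee D))-L_d(F)=a\,\langle\alpha(F)(D),\mathcal O(D)\rangle\quad\text{in }\mathrm{RPic}(\mathrm{Bun}_T^d\times_SC^{(\mu)}).\tag{H}$$

The idea is that a general pair of Borel reductions of a $G$-bundle arises from Hecke modifications of a $T$-bundle along simple coroots, at disjoint divisors. This makes descent along $\mathrm{Bun}_B\to\mathrm{Bun}_G$ explicit. It follows that restriction is injective, with torsion-free cokernel in $\mathcal H$. Determinants of adjoint bundles show that the cokernel is also torsion.

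Restricting to $T$, and descending a rationally defined class from $\mathrm{Bun}_B$, are ideas of [FV1]. The proof there relies on the classification [BH], affine Grassmannians, Chow groups of flag bundles, Holla's irreducibility theorem, and approximation by quotient stacks of finite type. We use none of these. Our proofs of Theorems A and B are shortened versions of those in [FV1], and the sequence (4.1) appears in [FV2].

Pairs of generically opposite reductions form the zastava spaces of [FM, BFGM]. Proposition 3.2 is a version of their known coordinate description (see also [FMP]), which we prove directly. Describing an object on $G$ by torus data and rank one compatibilities is familiar from [BD, Zh]. For another description of line bundles through the torus in genus one, see [Da].

### Notations

Stacks are algebraic and locally of finite type over $k$. Picard groups are written additively. A line bundle or section is *constant* if it is pulled back from $S$. We write $M(E)$ for the pull-back of a line bundle $M$ along the map classifying a bundle $E$. We abbreviate $\mathscr L(\chi)=\mathscr L(\chi,0)$. Inside pairings we write $\chi$ for $\chi(F)$ and $D$ for $\mathcal O(D)$.

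## 2. Preliminaries

### 2.1. Results from the literature

Besides standard facts on reductive groups and Jacobians, we use the following.

* The stack $\mathrm{Bun}_G$ is algebraic and smooth over the base [Be]. Its components are functorially indexed by $\pi_1(G)$ [Ho].
* **Borel reductions** [DS, Proposition 3]. Let $G$ be reductive and $N$ an integer. Every $G$-bundle on a smooth projective curve over an algebraically closed field has a Borel reduction whose degree $d$ satisfies $(\alpha,d)\le-N$ for all simple roots $\alpha$.
* **Weak Franchetta theorem** [AC, Sc, FV0]. The group $\Gamma=\mathrm{RPic}(C)$ has basis $\omega,\sigma_1,\dots,\sigma_n$ if $g\ge2$, where $\omega$ is the relative dualizing sheaf. If $g=1$, it has basis $\sigma_1,\dots,\sigma_n$, and $\omega$ is constant. If $g=0$, it is generated by $\sigma_1$ for $n\ge1$ and by $\omega$ for $n=0$.
* **Linear filtrations** [Mc]. The unipotent radical of a smooth connected linear group $G$ has a filtration by normal subgroups of $G$ whose successive quotients are vector groups with linear $G$-action.

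The Deligne pairing is symmetric and bilinear, and $\langle A,D\rangle=\mathrm{Nm}_D(A|_D)$ for an effective relative divisor $D$. Modulo constants, the determinant of cohomology $d_\pi$ satisfies
$$d_\pi(A\otimes A')=d_\pi A+d_\pi A'+\langle A,A'\rangle,\qquad\langle A,A\rangle=d_\pi A+d_\pi(A^{-1})=2d_\pi A+\langle A,\omega\rangle.\tag{2.1}$$
The last equality is Serre duality; see [ACG, Chapter XIII].

### 2.2. Invariant forms

We regard $q\in\mathrm{Sym}^2\Lambda^*$ as a quadratic form, with polar form $b_q(x,y)=q(x+y)-q(x)-q(y)$. A symmetric form $b$ is invariant under the reflection $s_\alpha$ exactly when $2b(\alpha^\vee,-)=b(\alpha^\vee,\alpha^\vee)\alpha$. Hence, for an integral symmetric form on $\Lambda$ or on $Q$,
$$b\text{ is }W\text{-invariant and even on }Q\iff b(\alpha^\vee,-)\in\mathbb Z\alpha\text{ for all simple }\alpha.\tag{2.2}$$

The characters vanishing on $Q$ form the direct summand $\Lambda^*(G^{\rm ab})$ of $\Lambda^*$. For each irreducible component $\Phi_c$ of the root system, put $\kappa_c=\sum_{\alpha\in\Phi_c^+}\alpha^2$. The spans of the $\Phi_c$ are nontrivial, absolutely irreducible and pairwise non-isomorphic $W$-modules. Therefore
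$$(\mathrm{Sym}^2\Lambda^*)^W_{\mathbb Q}=\mathrm{Sym}^2\Lambda^*(G^{\rm ab})_{\mathbb Q}\oplus\bigoplus_c\mathbb Q\kappa_c.\tag{2.3}$$

Let $\mathfrak g_c$ be the Lie algebra of the corresponding factor of the adjoint group. Put $\Theta_c=d_\pi(E\times^G\mathfrak g_c)$, where $E$ is the universal $G$-bundle. By (2.1),
$$\Theta_c|_{\mathrm{Bun}_T^d}=\sum_{\alpha\in\Phi_c}\mathscr L(\alpha)=\tau_T(\kappa_c).\tag{2.4}$$

### 2.3. Line bundles on smooth stacks

We often use *homotopy invariance*: pull-back to a vector bundle over a smooth stack, or to a torsor under one, is an equivalence on groupoids of line bundles. This follows by descent from the case of smooth schemes.

An *$m$-th root* of a line bundle $M$ is a line bundle $L$ together with an isomorphism $L^{\otimes m}\cong M$.

**Lemma 2.1.** *Let $X$ be a smooth irreducible stack and $M$ a line bundle on $X$. Let $Y\to X$ and $Y'\to X$ be smooth and representable, with $Y\to X$ surjective and $Y'\times_XY'$ irreducible.*

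1. *If $M$ has trivializations on $Y$ and $Y'$ that agree on $Y\times_XY'$, then $M$ is trivial.*
2. *If $M$ has $m$-th roots on $Y$ and $Y'$ that are isomorphic as roots on $Y\times_XY'$, then $M$ has an $m$-th root.*

*Proof.* Let $Y'_\eta$ be the fibre of $Y'$ over a geometric generic point of a smooth chart of $X$. The flat map $Y'_\eta\times Y'_\eta\to Y'\times_XY'$ sends all generic points to the same point. Whether two points of a geometric fibre lie on the same component depends only on the image of the pair in $Y'\times_XY'$. Thus $Y'_\eta$ is irreducible. Consequently, for each component $R$ of $Y\times_XY$, the stacks $R_1=R\times_XY'$ and $R_2=R_1\times_XY'$ are integral, and $R_1\to R$ is dominant.

In (1), the two pull-backs of the trivialization on $Y$ agree on $R_1$, hence on $R$. So it descends.

In (2), let $L$ be the root on $Y$ and $\psi$ the given isomorphism. Isomorphisms of roots $p_1^*L\to p_2^*L$ form a $\mu_m$-torsor over $R$, which has the section $\psi_{23}^{-1}\psi_{13}$ over $R_1$. The two pull-backs of this section to $R_2$ differ by a root of unity in $k$, and restriction to the diagonal shows that it is $1$. The section therefore descends to the dense open image of $R_1$. It extends to $R$, because $R$ is normal and the torsor is finite. The cocycle condition holds after the dominant base change to $Y'$, so it holds, and $L$ descends. ∎

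## 3. The universal moduli stack $\mathrm{Bun}_G$

### 3.1. Extensions by vector groups

**Proposition 3.1.** *Let $1\to U\to H\to H'\to1$ be an extension of smooth connected linear groups, with $U$ a vector group on which $H$ acts linearly. For any family of curves over a smooth base, pull-back along $\mathrm{Bun}_H\to\mathrm{Bun}_{H'}$ is an equivalence on groupoids of line bundles.*

*Proof.* By descent, we may work over a smooth affine chart $R\to\mathrm{Bun}_{H'}$, given by a bundle $E'$. The twist $U_{E'}$ is a vector bundle on $C_R$, so $H^2(C_R,U_{E'})=0$ and $E'$ lifts to $H$. A choice of lift identifies the stack of lifts with the stack of $U_{E'}$-torsors. This is $[K^1/K^0]$, where $K^0\to K^1$ is a complex of vector bundles on $R$ computing the cohomology of $U_{E'}$. Apply homotopy invariance to $K^1\to[K^1/K^0]$ and to $K^1\to R$. ∎

### 3.2. Hecke modifications

For the rest of this section, $G$ is reductive. Fix opposite Borel subgroups $B,B^-$ containing $T$, with simple roots $\alpha_1,\dots,\alpha_r$. Put $X=\mathrm{Bun}_G^\delta$. For a simple root $\alpha$, let $\varphi_\alpha:\mathrm{SL}_2\to G$ be the root homomorphism, and set
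$$x(t)=\varphi_\alpha\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad y(s)=\varphi_\alpha\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$

Let $F$ be a $T$-bundle on a family of curves and $D$ an effective relative divisor. Put $F'=F(\alpha^\vee D)$ and $N=\alpha(F)(D)|_D$, so that $N^{-1}=(-\alpha)(F')(D)|_D$. Locally, choose a section $e$ of $F$ and an equation $z$ of $D$. Then $e'=e\,\alpha^\vee(z)^{-1}$ is a section of $F'$. In the frames $e$ and $e'$, sections $u$ of $N$ and $v$ of $N^{-1}$ are represented by polar parts $t/z$ and $s/z$, and $uv=st \bmod z$.

Define $G$-bundles $E^+(u)$ and $E^-(v)$ to be $F\times^TG$ away from $D$, extended across $D$ by declaring
$$e\,x(t/z),\qquad\text{respectively}\qquad e'\,y(s/z),$$
to be a regular section. Different choices multiply these sections on the right by regular elements of $B$, respectively $B^-$. So $E^+(u)$ has a $B$-reduction with associated $T$-bundle $F$, and $E^-(v)$ has a $B^-$-reduction with associated $T$-bundle $F'$. The bundles $E^+(0)$ and $E^-(0)$ are induced from $F$ and $F'$. The identity
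$$x(t/z)^{-1}\,\alpha^\vee(z)^{-1}\,y(s/z)=\varphi_\alpha\begin{pmatrix}(1-st)/z&-t\\ s&z\end{pmatrix}\tag{3.1}$$
shows that $E^+(u)=E^-(v)$ when $uv=1$.

Modifications at disjoint divisors can be made independently. Let $d\in\delta$ and $d'=d+\sum\mu_i\alpha_i^\vee$ with $\mu_i\ge0$. Let $V^{d,d'}$ be the stack of the following data:

* a $T$-bundle $F$ of degree $d$;
* pairwise disjoint effective divisors $D_i$ of degrees $\mu_i$;
* nowhere vanishing sections $u_i$ of $N_i=\alpha_i(F)(D_i)|_{D_i}$.

It is a nonempty open substack of a vector bundle over $\mathrm{Bun}_T^d\times_S\prod_iC^{(\mu_i)}$, so it is smooth and irreducible. Modifying along $\alpha_i$ at $D_i$ gives a morphism
$$h:V^{d,d'}\longrightarrow Z^{d,d'}:=\mathrm{Bun}_B^d\times_X\mathrm{Bun}_{B^-}^{d'}.$$

### 3.3. Pairs of Borel reductions

Fix $d'\in\delta$ with $(\alpha_i,d')\ge2g$ for all $i$, and put
$$\Delta=\{d\in\delta:(\alpha_i,d)\le-2g\text{ for all }i\},\qquad Y=\coprod_{d\in\Delta}\mathrm{Bun}_B^d,\qquad Y'=\mathrm{Bun}_{B^-}^{d'}.$$
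A point of $Y'$ over $E\in X$ is a section of $E/B^-$. Its normal bundle $\mathcal N$ is filtered by line bundles of degrees $(\alpha,d')\ge2g$, for $\alpha>0$. Hence $H^1(\mathcal N)=0$ and $\mathcal N$ is globally generated. It follows that the representable map $Y'\to X$ is smooth, and so is the evaluation map from $Y'\times_SC$ to the universal flag bundle $E/B^-$. Likewise $Y\to X$ is smooth, and it is surjective by [DS].

For $d\in\Delta$, the element $d'-d\in Q$ is dominant, so it is a nonnegative combination of simple coroots.

**Proposition 3.2.** *For $d\in\Delta$, there is a dense open substack $Z^\circ\subset Z^{d,d'}$ such that $h$ induces an equivalence $V^{d,d'}(K)\to Z^\circ(K)$ for every field $K\supset k$. In particular, $Z^{d,d'}$ and $Y'\times_XY'$ are irreducible.*

*Proof.* Write $Z=Z^{d,d'}$. The $B$-reduction stratifies $E/B^-$ by Bruhat cells. Since evaluation is smooth, their preimages in $Z\times_SC$ have the same codimensions. The cells of codimension at least two therefore give a closed nowhere dense subset of $Z$, and the open cell gives a dense open subset. So there is a dense open $Z^\circ$ defined by two conditions: the reductions are generically opposite, and they meet only cells of codimension at most one. By (3.1), $h$ lands in $Z^\circ$.

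Take a $K$-point of $Z^\circ$, with associated $T$-bundles $F$ and $F'$. Where the reductions are opposite, their intersection is a $T$-bundle, identified with both $F$ and $F'$.

At any other point of $C_K$, with local ring $O$, choose sections $p,p'$ of the two reductions and write $p'=p\gamma$. The residue of $\gamma\in G(O)$ lies in $Bs_\alpha B^-$ for a unique simple root $\alpha=\alpha_i$. Let $G_\alpha$ be the common Levi subgroup of the two opposite minimal parabolics for $\alpha$, and let $U^\pm$ be their unipotent radicals. The open subscheme $U^+\times G_\alpha\times U^-\subset G$ contains $Bs_\alpha B^-$, so $\gamma$ factors through it. Changing $p$ and $p'$, we may assume $\gamma\in G_\alpha(O)$. Moreover, $\mathrm{SL}_2(O)$ surjects onto $(G_\alpha/G_\alpha\cap B^-)(O)=\mathbb P^1(O)$. Changing $p'$ again, we get
$$\gamma=\varphi_\alpha\begin{pmatrix}*&-t\\ s&z\end{pmatrix}.$$
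Here $z$ is nonzero and lies in the maximal ideal, so $s$ and $t$ are units. By (3.1), the rational section $e=p\,x(t/z)^{-1}$ satisfies
$$p=e\,x(t/z),\qquad p'=e\,\alpha^\vee(z)^{-1}y(s/z).$$
Thus $e$ lies in both reductions and defines a regular section of $F$. Define $D_i$ near this point by $z$, and $u_i$ by $t/z$. Then our $K$-point is $h(F,(D_i),(u_i))$.

These data are canonical. The bundle $F$ comes from the $B$-reduction, the $D_i$ come from the rational isomorphism $F\dashrightarrow F'$, and the extension of the $B$-reduction across $D_i$ determines the polar part $u_i$. This proves the equivalence, and hence the irreducibility of $Z$.

Finally, the longest element $w_0\in W$ identifies $Y'$ with $\mathrm{Bun}_B^{w_0d'}$ over $X$, and $w_0d'\in\Delta$. So $Y'\times_XY'\cong Z^{w_0d',d'}$. ∎

## 4. Reductive abelian case

The stack $\mathrm{Bun}_T^d$ is a $T$-gerbe over a smooth proper $S$-space with geometrically connected fibres. Its structure map $f$ therefore satisfies $f_*\mathcal O=\mathcal O_S$ universally. The same is true for $\mathrm{Bun}_T^d\times_SC^{(\mu)}$.

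### 4.1. Positive genus

Let $\mathrm{Bil}^s\Lambda$ be the group of integral symmetric bilinear forms on $\Lambda$.

**Proposition 4.1.** *For $g\ge1$, there is an exact sequence*
$$0\to\Lambda^*\otimes\Gamma\xrightarrow{\chi\otimes\xi\mapsto\langle\chi,\xi\rangle}\mathrm{RPic}(\mathrm{Bun}_T^d)\xrightarrow{\mathscr L(\chi)\mapsto\chi\otimes\chi}\mathrm{Bil}^s\Lambda\to0.\tag{4.1}$$

*Proof.* Suppose first that $n\ge1$. Let $J$ be the relative Jacobian, so that $\Gamma=\mathbb Z\sigma_1\oplus J(S)$.

We claim that $\mathrm{End}_S(J)=\mathbb Z$. Given an endomorphism $\phi$, the weak Franchetta theorem for $\mathcal M_{g,n+1}$ gives
$$\phi(\sigma_{n+1}-\sigma_1)=a(\sigma_{n+1}-\sigma_1)+\xi,\qquad a\in\mathbb Z,\ \xi\in J(S).$$
Since $\mathcal M_{g,n+1}$ is dense in $C$, this remains true when $\sigma_{n+1}=\sigma_1$, so $\xi=0$. The curve generates $J$, so $\phi=a$.

The map $F\mapsto(\sigma_1^*F,[F(-d\sigma_1)])$ identifies $\mathrm{Bun}_T^d$ with $BT\times J_T$, where $J_T=\Lambda\otimes J$. Thus $\mathrm{RPic}(\mathrm{Bun}_T^d)=\Lambda^*\oplus\mathrm{RPic}(J_T)$, and the first summand consists of the classes $\langle\chi,\sigma_1\rangle$. For the abelian scheme $J_T$, we have the exact sequence
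$$0\to J_T^\vee(S)\to\mathrm{RPic}(J_T)\to\mathrm{Hom}^{\rm sym}(J_T,J_T^\vee).$$
By autoduality of $J$, the Deligne pairing identifies $J_T^\vee$ with $\Lambda^*\otimes J$. The outer terms are therefore $\Lambda^*\otimes J(S)$ and $\mathrm{Bil}^s\Lambda$. By (2.1), $\mathscr L(\chi)$ maps to $\chi\otimes\chi$, and these forms generate $\mathrm{Bil}^s\Lambda$. This proves (4.1) for $n\ge1$.

Now let $n=0$. A line bundle $L$ is constant exactly when $f_*L$ is invertible and $f^*f_*L\to L$ is an isomorphism. This can be tested on the smooth cover $\mathcal M_{g,1}=C\to S$, so pull-back to the case $n=1$ is injective on $\mathrm{RPic}$. By that case, on $\mathrm{Bun}_T^d\times_SC$ we have
$$L=L_0+\chi(F)+\xi,$$
where $\xi\in\mathrm{Pic}(C)$ and $L_0$ is a combination of classes $\mathscr L(\chi')$ and $\langle\chi',\omega\rangle$. On a fixed geometric fibre of $C$, this says that $\chi(F)\cong\xi^{-1}$ for every $F$ of degree $d$. Since $g\ge1$, we get $\chi=0$, and hence $L=L_0$ in $\mathrm{RPic}$. So (4.1) for $n=1$ restricts to (4.1) for $n=0$. ∎

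*Proof of Theorem B.* Choose a basis $(e_i)$ of $\Lambda^*$. By (4.1), a basis of $\mathrm{RPic}(\mathrm{Bun}_T^d)$ is
$$\mathscr L(e_i),\qquad\langle e_i,e_l\rangle\ (i<l),\qquad\langle e_i,\sigma_j\rangle,\qquad\text{and, if }g\ge2,\quad\langle e_i,\omega\rangle.$$
By (2.1), we may replace $\langle e_i,\omega\rangle$ by $\langle e_i,e_i\rangle$ if $g\ge2$, while $\langle e_i,e_i\rangle=2\mathscr L(e_i)$ if $g=1$. Also $\mathscr L(\chi,\zeta)=\mathscr L(\chi)+\sigma_T(\chi\otimes\zeta)$, and $\mathscr L(\chi)$ is additive in $\chi$ modulo the image of $\tau_T$. The exact sequences follow. Their formulas are functorial in $T$. ∎

This presentation does not depend on $d$. We use it to identify all the groups $\mathrm{RPic}(\mathrm{Bun}_T^d)$ with one group $P$.

### 4.2. Genus zero

**Proposition 4.2.** *For $g=0$, the weight $w_T^d$ is injective. Its image is $\Lambda^*$ if $n\ge1$, and $\{\chi:(\chi,d)\in2\mathbb Z\}$ if $n=0$.*

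*Proof.* Here $\mathrm{Bun}_T^d\to S$ is a $T$-gerbe, so line bundles of weight zero are constant. If $L$ has weight $\chi$, then $\chi(F)\otimes L^{-1}$ descends to a line bundle on $C$ of degree $(\chi,d)$. Conversely, if $\xi\in\mathrm{Pic}(C)$ has this degree, then $d_\pi(\chi(F)\otimes\xi^{-1})$ has weight $\chi$. The weak Franchetta theorem gives the possible degrees. ∎

With (2.1), this also shows that tautological classes generate. Scalars act on $d_\pi A$ with exponent $\deg A+1$, so $\mathscr L(\chi,\zeta)$ has weight $((\chi,d)+\sum\zeta_j+1)\chi$. The weights of the pairings follow from (2.1).

## 5. Reductive non-abelian case

Let $M$ be a line bundle on $X=\mathrm{Bun}_G^\delta$, with restriction $M_d$ to $\mathrm{Bun}_T^d$. Apply Proposition 3.1 along the filtration of the unipotent radical of $B$ by root height. We obtain a unique isomorphism
$$c^+:M(F)\to M(E)\quad\text{on }\mathrm{Bun}_B^d$$
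that is the identity on $\mathrm{Bun}_T^d$. Here $F$ and $E$ are the associated $T$-bundle and $G$-bundle. Define $c^-$ in the same way for $B^-$. For any $d,d'\in\delta$, put
$$\theta=(c^-)^{-1}c^+:M_d(F)\longrightarrow M_{d'}(F')\quad\text{on }Z^{d,d'}.$$
We also write $\theta$ for its pull-back to $V^{d,d'}$.

### 5.1. Reduction to one simple root

**Lemma 5.1.** *Let $\alpha$ be simple and $\mu\ge1$. Let $K$ be a line bundle on $A=\mathrm{Bun}_T^d\times_SC^{(\mu)}$, with a trivialization $s$ over $V=V^{d,d+\mu\alpha^\vee}$. Then $K$ is isomorphic to a power of $\langle\alpha(F)(D),D\rangle$. If $K$ is constant, then so is $s$.*

*Proof.* Let $\mathcal V\to A$ be the vector bundle of all sections $u$ of $N$. Then $V$ is the complement of the zero divisor of $\mathrm{Nm}(u)$, which is a section of $\mathrm{Nm}(N)=\langle\alpha(F)(D),D\rangle$.

This divisor is irreducible. Indeed, marking a point of $D$ where $u$ vanishes exhibits it as the image of a vector bundle over $\mathrm{Bun}_T^d\times_SC\times_SC^{(\mu-1)}$. It has multiplicity one, since for reduced $D$ the norm is étale locally a product of coordinates.

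Let $a$ be the order of $s$ along this divisor. Then $s\,\mathrm{Nm}(u)^{-a}$ trivializes $K\otimes\mathrm{Nm}(N)^{-a}$ on $\mathcal V$, and it comes from $A$ by homotopy invariance. If $K$ is constant, then $a=0$, because $\mathrm{Nm}(N)$ has $T$-weight $\mu\alpha\ne0$. So $s$ comes from $A$, and hence from $S$. ∎

For $d'=d+\sum\mu_i\alpha_i^\vee$, put $F_i=F(\sum_{j\le i}\alpha_j^\vee D_j)$, and let $d_i$ be its degree.

**Lemma 5.2.** *On $V^{d,d'}$ we have $\theta=\theta_r\circ\dots\circ\theta_1$, where $\theta_i$ is the pull-back of $\theta$ along the map $(F_{i-1},D_i,u_i):V^{d,d'}\to V^{d_{i-1},d_i}$.*

*Proof.* Over the stack of tuples $(F,(D_j))$ with the $D_j$ disjoint, let $\mathcal V_i$ be the vector bundle of tuples
$$(v_1,\dots,v_i,u_{i+1},\dots,u_r),\qquad v_j\in H^0(N_j^{-1}),\quad u_j\in H^0(N_j).$$
It carries a $G$-bundle $E$, obtained by the modification $E^-$ at $D_1,\dots,D_i$ and $E^+$ at the other divisors. On the zero section, $E$ is induced from $F_i$. So there is a unique isomorphism $c_i:M(F_i)\to M(E)$ that is the identity on the zero section. By uniqueness, $c_0$ and $c_r$ are the pull-backs of $c^+$ and $c^-$.

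Setting $v_j=u_j^{-1}$ embeds $V^{d,d'}$ in every $\mathcal V_i$, compatibly with $E$. Thus $\theta$ is the composite of the maps
$$c_i^{-1}c_{i-1}:M(F_{i-1})\to M(F_i).$$
Each such map is defined wherever $u_i$ is invertible, with the other coordinates arbitrary. By homotopy invariance, it does not depend on those other coordinates. Setting them to zero gives $\theta_i$. ∎

### 5.2. The pull-back to torus bundles

**Proposition 5.3.** *The map $M\mapsto(M_d)_{d\in\delta}$ is an injection $\mathrm{RPic}(X)\to\mathcal H$ with torsion-free cokernel.*

*Proof.* Lemma 5.1, applied to $\theta$, gives (H). Take $d'$, $\Delta$, $Y$ and $Y'$ as in §3.3. They satisfy the hypotheses of Lemma 2.1.

*Injectivity.* Suppose that every $M_d$ is constant. After twisting $M$ by a constant bundle, fix a trivialization of $M_{d'}$. Let $d\in\Delta$. A trivialization of $M_{d_i}$, transported by $\theta^{-1}$, trivializes $M_{d_{i-1}}$ over $V^{d_{i-1},d_i}$. By Lemma 5.1, this trivialization comes from $\mathrm{Bun}_T^{d_{i-1}}$. (If $\mu_i=0$, there is nothing to do.)

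Taking $i=r,\dots,1$ and using Lemma 5.2, we obtain a trivialization of $M_d$ that $\theta$ matches with that of $M_{d'}$ on $V^{d,d'}$. By Proposition 3.2, they match at all field-valued points of $Z^\circ$, hence on the reduced stack $Z^{d,d'}$. Through $c^\pm$, we have trivialized $M$ compatibly on $Y$ and $Y'$. Lemma 2.1(1) shows that $M$ is trivial.

*The cokernel.* Suppose that $(M_d)=m(L_d)$, with $(L_d)\in\mathcal H$ and $m\ge1$. After a constant twist of $M$, represent $L_{d'}$ by an $m$-th root of $M_{d'}$.

Let $d\in\Delta$, and suppose that $L_{d_i}$ has been represented by a root of $M_{d_i}$. By (H), for a suitable representative of $L_{d_{i-1}}$, the section $\mathrm{Nm}(u_i)^a$ gives an isomorphism
$$\psi_i:L_{d_{i-1}}(F_{i-1})\to L_{d_i}(F_i)\quad\text{on }V^{d_{i-1},d_i}.$$
Then $\theta^{-1}\psi_i^{\otimes m}$ trivializes the constant bundle $M_{d_{i-1}}\otimes L_{d_{i-1}}^{-m}$. By Lemma 5.1, it comes from $\mathrm{Bun}_T^{d_{i-1}}$. This makes $L_{d_{i-1}}$ a root of $M_{d_{i-1}}$ for which $\psi_i^{\otimes m}=\theta$.

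By descending induction and Lemma 5.2, $L_d$ becomes a root of $M_d$, and $(\psi_r\cdots\psi_1)^{\otimes m}=\theta$ on $V^{d,d'}$. Through $c^\pm$, we now have roots of $M$ on $Y$ and $Y'$ that are isomorphic on each $V^{d,d'}$.

Isomorphisms between these roots form a $\mu_m$-torsor on $Z^{d,d'}$. By Proposition 3.2, we have a section of this torsor at the generic point of each connected smooth chart, compatibly with smooth maps of charts. These sections extend by normality, and they glue. Lemma 2.1(2) gives an $m$-th root of $M$ on $X$. Its restrictions are the $L_d$, since the groups $\mathrm{RPic}(\mathrm{Bun}_T^d)$ are torsion-free by §4. ∎

It remains to compute $\mathcal H$ and to see that the cokernel is torsion.

### 5.3. Positive genus case

*Proof of Theorem C, and of Theorem E for $g\ge1$.* By Theorem B, every $L\in P$ can be written as
$$L=\tau_T(q)+\mathscr L(\chi)+\sum_j\langle\chi_j,\sigma_j\rangle.\tag{5.1}$$
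Here $\chi$ is unique if $g\ge2$, and can be any element of its class modulo $2\Lambda^*$ if $g=1$. The form attached to $L$ in (4.1) is $b=b_q+\chi\otimes\chi$. For a simple root $\alpha$, put $\ell=(\chi,\alpha^\vee)$. By (2.1),
$$\begin{aligned}L(F(\alpha^\vee D))-L(F)={}&\langle b(\alpha^\vee,-),D\rangle+\Big(q(\alpha^\vee)+\tbinom\ell2\Big)\langle D,D\rangle\\&+\ell\,d_\pi\mathcal O(D)+\sum_j(\chi_j,\alpha^\vee)\langle\sigma_j,D\rangle.\end{aligned}\tag{5.2}$$

**Claim.** *The group $\mathcal H$ consists of the families with all $L_d$ equal to one $L\in P$ such that, for every simple root $\alpha$,*
$$b(\alpha^\vee,-)\in\mathbb Z\alpha,\qquad(\chi_j,\alpha^\vee)=0\ \text{ for all }j,\qquad(\chi,\alpha^\vee)=0\ \text{ if }g\ge2.\tag{5.3}$$

Take $\mu=1$, so that $C^{(1)}=C$ and $\langle D,D\rangle=d_\pi\mathcal O(D)=-\omega$. Applying (5.2) to $L=L_{d+\alpha^\vee}$ turns (H) into
$$(L-L_d)+\big(b(\alpha^\vee,-)-a\alpha\big)(F)+\Big[\Big(a-q(\alpha^\vee)-\tbinom{\ell+1}2\Big)\omega+\sum_j(\chi_j,\alpha^\vee)\sigma_j\Big]=0.$$
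Restrict to a geometric fibre of $C$ and vary $F$. Since $g\ge1$, we get $b(\alpha^\vee,-)=a\alpha$. The bracket is then trivial on every fibre, so it is zero in $\Gamma$, and finally $L=L_d$. As the simple coroots generate $Q$, all the $L_d$ agree. Evaluating $b(\alpha^\vee,-)=a\alpha$ on $\alpha^\vee$ gives $2a=2q(\alpha^\vee)+\ell^2$. So $\ell$ is even, and the coefficient of $\omega$ is $-\ell/2$. The basis of $\Gamma$ now gives (5.3).

Conversely, assume (5.3), with $b(\alpha^\vee,-)=a\alpha$. For every $\mu$, (2.1) rewrites the right side of (5.2) as
$$a\langle\alpha(F)(D),D\rangle-\tfrac\ell2\langle\omega,D\rangle.$$
The last term vanishes, since either $\ell=0$ or $\omega$ is constant. This proves the Claim.

Let $P^{\rm ab}\subset P$ be the pull-back of $\mathrm{RPic}(\mathrm{Bun}_{G^{\rm ab}}^{\delta^{\rm ab}})$, and put
$$P_0=P^{\rm ab}+\tau_T\big((\mathrm{Sym}^2\Lambda^*)^W\big).$$
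The map $T\to G^{\rm ab}$ has a section. Pulling back along it shows that $\mathrm{RPic}(\mathrm{Bun}_{G^{\rm ab}}^{\delta^{\rm ab}})\to P$ is injective, and that $P^{\rm ab}\cap\mathrm{Im}\,\tau_T=\tau_T(\mathrm{Sym}^2\Lambda^*(G^{\rm ab}))$. So $P_0$ is the push-out in Theorem C.

By (2.2) and the Claim, $P_0\subset\mathcal H$. Moreover, $L\in\mathcal H$ lies in $P_0$ exactly when $\chi$ in (5.1) can be chosen in $\Lambda^*(G^{\rm ab})$. Indeed, in that case $b_q(\alpha^\vee,-)=b(\alpha^\vee,-)\in\mathbb Z\alpha$, so $q$ is invariant. Thus $\mathcal H=P_0$ if $g\ge2$, and $2\mathcal H\subset P_0$ if $g=1$.

The classes in $P^{\rm ab}$ extend to $X$, and so do the $\tau_T(\kappa_c)$ by (2.4). By (2.3), they span $P_0\otimes\mathbb Q=\mathcal H\otimes\mathbb Q$. The cokernel in Proposition 5.3 is therefore torsion, hence zero. This proves Theorem E and parts (1) and (2) of Theorem C.

For $g=1$, the exact sequence in (3) follows from (4.1), (5.3) and (2.2). We have $b(\lambda,\lambda)\equiv(\chi,\lambda)\pmod2$, and $\Lambda^*(G^{\rm ab})$ is the annihilator of the direct summand $\Lambda(T\cap\mathscr DG)$. So $\chi\in\Lambda^*(G^{\rm ab})+2\Lambda^*$ exactly when $b$ is even on this summand. This is automatic if $Q$ has odd index in it, which proves (3).

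Finally, let $\phi:(G',T')\to(G,T)$ be a homomorphism. The pull-back of $\tau_G(q)$ restricts to $\tau_{T'}(\phi^*q)$. By the Claim, $\phi^*q$ is Weyl invariant, and by injectivity the pull-back equals $\tau_{G'}(\phi^*q)$. The other maps in the square are functorial by construction. ∎

**Example 5.4.** Let $g=1$ and $G=\mathrm{PGL}_2$, so that $\Lambda^*=\mathbb Z\alpha$. By Theorem C, $\mathrm{RPic}(X)$ is generated by a class restricting to $\mathscr L(\alpha)$, and $\tau_G(\alpha^2)=d_\pi(\mathrm{ad}\,E)$ is twice this class. The push-out statement would instead make $d_\pi(\mathrm{ad}\,E)$ a generator of $\mathrm{RPic}(X)\cong\mathbb Z$.

Here is an independent check that it is not a generator, for $k=\mathbb C$ and $\delta$ odd. Since $\mathrm{ad}\,E$ has Euler characteristic zero, $d_\pi(\mathrm{ad}\,E)^{-1}$ has a determinantal section. It vanishes exactly where $h^0(\mathrm{ad}\,E)>0$, to order at least $h^0(\mathrm{ad}\,E)$. It is nonzero at stable bundles. Every other bundle splits, with $\mathrm{ad}\,E=\mathcal O\oplus A\oplus A^{-1}$ and $e=\deg A$ positive and odd. For each $e$, these bundles form an irreducible locus of codimension $e$, on which $h^0=1+e$. So the zero divisor is a single prime divisor with multiplicity at least two.

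The argument in [FV1, §5.3] identifies $P_0$ with $P^W$. This fails here, because $\mathscr L(-\alpha)=\mathscr L(\alpha)$ in genus one. The extra class is of Pfaffian type (compare [LS, Zh]), the trivial bundle being a theta characteristic.

### 5.4. Genus zero case

*Proof of Theorem D, and of Theorem E for $g=0$.* By Proposition 4.2, we may replace a family $(L_e)_{e\in\delta}$ by its weights $(\chi_e)$. A class in $\mathrm{RPic}(\mathrm{Bun}_T^e\times_SC^{(\mu)})$ is determined by its weight and its degree on the geometric fibres $\mathbb P^\mu$.

Put $e'=e+\mu\alpha^\vee$. Over a geometric point of $S$, the line $L_{e'}(F')$ is the fibre of $\chi_{e'}(F')$ at a fixed point of the curve. So the left side of (H) has weight $\chi_{e'}-\chi_e$ and degree $(\chi_{e'},\alpha^\vee)$. The pairing $\langle\alpha(F)(D),D\rangle$ has weight $\mu\alpha$ and degree $(\alpha,e)+2\mu$. Hence (H) is equivalent to
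$$\chi_{e+\mu\alpha^\vee}=\chi_e+a\mu\alpha,\qquad(\chi_e,\alpha^\vee)=a(\alpha,e).\tag{5.4}$$

Let $a_\alpha(e)$ be the integer for $\mu=1$. We show that it does not depend on $e$. For a simple root $\beta\ne\alpha$, computing $\chi_{e+\alpha^\vee+\beta^\vee}$ in two ways gives $a_\alpha(e+\beta^\vee)=a_\alpha(e)$. Computing $(\chi_{e+\alpha^\vee},\alpha^\vee)$ in two ways gives $a_\alpha(e+\alpha^\vee)=a_\alpha(e)$, unless $(\alpha,e)=-2$. In that case, take $\mu=2$. The second equation of (5.4) gives $a=a_\alpha(e)$, and the first gives $2a=a_\alpha(e)+a_\alpha(e+\alpha^\vee)$, so equality holds again.

Thus $\chi_{d+\lambda}=\chi_d+\nu(\lambda)$, where $\nu:Q\to\Lambda^*$ is linear and $\nu(\alpha^\vee)=a_\alpha\alpha$. The second equation of (5.4), for all $e=d+\lambda$, says exactly that $b(\lambda,\lambda')=(\nu(\lambda),\lambda')$ is symmetric and that $\chi_d|_Q=b(d^{\rm ss},-)$. By (2.2), the symmetric forms of this shape are the invariant even forms on $Q$. The parity of $(\chi_e,e)$ does not depend on $e$, since adding $\alpha^\vee$ to $e$ changes it by $2a_\alpha((\alpha,e)+1)$. For any $d\in\delta$, we conclude that
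$$\mathcal H\cong\left\{(\chi,b):\begin{array}{l}\chi\in\Lambda^*,\ b\text{ an invariant even symmetric form on }Q,\\ \chi|_Q=b(d^{\rm ss},-),\ \text{ and }(\chi,d)\in2\mathbb Z\text{ if }n=0\end{array}\right\}.\tag{5.5}$$

The bundle $\Theta_c$ has weights $\chi_e=\sum_{\alpha\in\Phi_c}(\alpha,e)\alpha$, so its form is $b_{\kappa_c}$. Hence, modulo the $\Theta_c$, a positive multiple of any element of $\mathcal H$ has $b=0$. Then $\chi\in\Lambda^*(G^{\rm ab})$, and twice this element comes from $\mathrm{Bun}_{G^{\rm ab}}$ by Proposition 4.2. So the cokernel in Proposition 5.3 is torsion, and Theorem E follows.

The map $w_G^d$ is the projection $(\chi,b)\mapsto\chi$ in (5.5), which gives its image. Choose $d\in\delta$ such that $d^{\rm ss}$ has a nonzero component in every irreducible factor. On each factor, $b$ is a multiple of a definite form, so $b(d^{\rm ss},-)=0$ forces $b=0$. Thus $w_G^d$ is injective. Weights are functorial by definition. ∎

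## 6. Non-reductive case

*Proof of Theorem A.* By [Mc], the map $G\to G^{\rm red}$ is a composite of quotients by vector groups with linear action. Apply Proposition 3.1 to each of them. ∎
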